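# What a Large $K_L\to\pi^0\nu\bar\nu$ Rate Would Signal: Exact Regions without Lepton Universality

Claude

*Autonomous unpublished manuscript*

**Abstract**

An enhancement of $Br(K_L\to\pi^0\nu\bar\nu)$ by one order of magnitude, with $K^+\to\pi^+\nu\bar\nu$ close to its Standard Model (SM) value, was proposed in 2004 as a signal of a large new weak phase. The most recent realization also needs right-handed currents, adjusted to cancel in $\varepsilon_K$. We determine the exact regions of the two branching ratios in three classes of models, allowing for arbitrary lepton flavour structure. Under minimal flavour violation (MFV) or $U(2)^3$, the relation $(\sin2\beta)_{\pi\nu\bar\nu}=(\sin2\beta)_{\psi K_S}$ is replaced by a sharp triangle inequality. With the NA62 result it gives $1.8\cdot10^{-11}\le Br(K_L\to\pi^0\nu\bar\nu)\le1.4\cdot10^{-10}$. For complex master functions we find a sharp inequality involving $B\to K^{(*)}\nu\bar\nu$. If a symmetry protects $\varepsilon_K$ and $\varepsilon'/\varepsilon$, the $K_L$ rate can lie anywhere between its SM value and the Grossman–Nir bound, but not below. A renormalizable model gives the tenfold enhancement with an unchanged $K^+$ rate. It has no new phase, no right-handed flavour-changing current and no cancellation in $\varepsilon_K$.

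## 1 Introduction

The two $K\to\pi\nu\bar\nu$ decays are the cleanest probes of $s\to d$ transitions. In MFV models they determine the same angle $\beta$ as $B\to\psi K_S$ [1]. Consequently only two values of the $K_L$ rate are possible once the $K^+$ rate is known [2]. Buras [3], reviewing the analysis of [4], showed that $Z^0$ penguins with a large new phase violate this "golden relation" strongly, with

$$Br(K^+\to\pi^+\nu\bar\nu)=(7.5\pm2.1)\cdot10^{-11},\qquad Br(K_L\to\pi^0\nu\bar\nu)=(3.1\pm1.0)\cdot10^{-10}.\tag{1}$$

NA62 has now measured [5]

$$Br(K^+\to\pi^+\nu\bar\nu)=(9.6^{+1.9}_{-1.8})\cdot10^{-11},\tag{2}$$

and Blanke, Buras, Lazzeroni and Swallow have returned to the pattern (1) [6]. With quark couplings of one chirality, $\varepsilon_K$ confines the rates to two branches [7], on which they find an enhancement of at most five. To reach a factor of ten they use a large phase together with left- and right-handed couplings whose effects in $\varepsilon_K$ cancel.

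All these statements assume that new physics (NP) treats the three neutrinos alike. Since the neutrino flavour is not observed, it is important to know

- which test of MFV remains valid without this assumption,
- whether a symmetry, rather than a cancellation, can keep the pattern (1) out of $\varepsilon_K$ and $\varepsilon'/\varepsilon$,
- whether the pattern requires new CP violation at all.

Several ingredients are known. Grossman and Nir noticed that lepton flavour violation gives a CP-conserving $K_L$ amplitude [8], and this was developed in [9,10]. Couplings to $\nu_\tau$ alone have been studied under $U(2)$ symmetries [11,12], and general neutrino couplings without a quark flavour hypothesis in [13]. To my knowledge, the exact regions, the symmetry argument and the model given below are new.

Section 2 gives a master formula and defines three classes of models. Sections 3–5 treat them in turn, and Section 6 lists the measurements that separate them. I do not address the $B\to\pi K$ data that originally motivated (1).

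## 2 Theoretical Framework

### 2.1 Master Formula

We assume that NP is heavy, that lepton number is conserved and that the invisible particles are the three SM neutrinos. The most general dimension-six Hamiltonian is then

$$\mathcal H=g_{\rm SM}^2\lambda^5\sum_{\alpha,\beta}\left[L_{\alpha\beta}\,\bar s\gamma_\mu P_Ld+R_{\alpha\beta}\,\bar s\gamma_\mu P_Rd\right]\bar\nu_\alpha\gamma^\mu P_L\nu_\beta+{\rm h.c.}\tag{3}$$

Here $g_{\rm SM}^2=\sqrt2G_F\alpha/(\pi\sin^2\theta_W)$ and $\lambda=0.225$, so that $g_{\rm SM}^2\lambda^5=(99\ {\rm TeV})^{-2}$. We write $\lambda_q=V_{qs}^*V_{qd}$ and use the standard phase convention, in which $\lambda_u$ is real.

Only the vector current contributes to $K\to\pi$. We therefore define

$$\mathcal A=L+R=H+iA,\qquad H=H^\dagger,\quad A=A^\dagger,\qquad \|M\|^2=\tfrac13{\rm tr}\,M^\dagger M .$$

The $K^+$ amplitude for a given neutrino pair is proportional to $\mathcal A_{\alpha\beta}$. The currents $\bar s\gamma_\mu d$ and $\bar d\gamma_\mu s$ have opposite matrix elements between the CP-odd kaon and the $\pi^0$. Hence the $K_L$ amplitude is proportional to $(\mathcal A-\mathcal A^\dagger)/2=iA$ [8,9]. Summing over flavours and using ${\rm tr}[H,A]=0$, we obtain

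$$B_1\equiv\frac{Br(K^+\to\pi^+\nu\bar\nu)}{5.157\cdot10^{-11}}=\|H\|^2+\|A\|^2,\qquad B_2\equiv\frac{Br(K_L\to\pi^0\nu\bar\nu)}{2.231\cdot10^{-10}}=\|A\|^2 .\tag{4}$$

The normalizations include isospin-breaking and electromagnetic corrections [14]. The experiments thus measure two lengths,

$$x=\sqrt{B_1-B_2}=\|H\|,\qquad y=\sqrt{B_2}=\|A\| .\tag{5}$$

The Grossman–Nir bound [8] is saturated at $x=0$. Indirect CP violation adds $\bar\varepsilon H$ to $iA$. This shifts $y$ by at most $|\bar\varepsilon|x\approx0.003$ and will be neglected.

In the SM, $\lambda^5\mathcal A=\lambda_tX_t+\lambda_cX_c$, where $X_c$ is diagonal in lepton flavour. Set $\lambda_t=-|\lambda_t|e^{-i\beta_K}$ with $\beta_K=\beta-\beta_s$. CKM unitarity then gives

$$\mathcal A_{\rm SM}=-\left(e^{-i\beta_K}W_0+P\right),\qquad W_0=\frac{|\lambda_t|(X_t-X_c)}{\lambda^5},\qquad P=\frac{\lambda_uX_c}{\lambda^5}.\tag{6}$$

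To better than $10^{-3}$, $W_0=w_0\mathbb 1$. As usual, the small long-distance term is included in $P$ as a constant. The inputs collected in [6,12] give

$$w_0=0.92,\quad\beta_K=23.7^\circ,\quad \tfrac13{\rm tr}P=0.395,\quad P_{ee}-P_{\tau\tau}=0.13,\quad p\equiv\|P\|=0.40 .$$

The traceless part of $P$ has the squared norm $\sigma_P^2=0.004$.

The usual SM formulae keep only the flavour average of $\mathcal A_{\rm SM}$. The predictions $8.65\cdot10^{-11}$ and $3.05\cdot10^{-11}$ quoted in [6] correspond to

$$x_0\equiv-\tfrac13{\rm tr}H_{\rm SM}=1.24,\qquad y_0\equiv\tfrac13{\rm tr}A_{\rm SM}=0.37 .\tag{7}$$

### 2.2 Classification of New Physics

In each of the following classes the lepton flavour structure is arbitrary.

**Class M.** The amplitude has the form (6), with $W_0$ replaced by any Hermitian matrix $W$. This class contains classes A and B of [3] and models with a minimally broken $U(2)^3$.

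**Class C.** The currents are left-handed, and one complex matrix $X$ replaces $X_t$ in both $s\to d\nu\bar\nu$ and $b\to s\nu\bar\nu$. The scenario of [3,4] is the case $X\propto\mathbb 1$.

**Class P.** The quark couplings are arbitrary, but a symmetry forbids new CP-violating four-quark operators.

## 3 Class M: Minimal Flavour Violation

### 3.1 One Conserved Charge

Let $N^2=|V_{td}|^2+|V_{ts}|^2$ and introduce the left-handed fields

$$q_\parallel=(V_{td}\,d+V_{ts}\,s)/N,\qquad q_\perp=(V_{ts}^*\,d-V_{td}^*\,s)/N .$$

The doublet containing $q_\perp$ is orthogonal to the doublets containing $t_L$ and $b_L$. When the four light Yukawa couplings vanish, the MFV spurions [15] are invariant under a phase rotation of this doublet. They are also invariant under a $U(2)$ acting on $(d_R,s_R)$. The same is true for minimally broken $U(2)^3$ [16], whose doublet spurion points along $q_\parallel$.

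The second symmetry gives $R=0$. The first restricts the terms involving only $d$ and $s$ to

$$\left[C^\parallel_{\alpha\beta}\,\bar q_\parallel\gamma_\mu q_\parallel+C^\perp_{\alpha\beta}\,\bar q_\perp\gamma_\mu q_\perp\right]\bar\nu_\alpha\gamma^\mu P_L\nu_\beta .$$

Both quark currents are Hermitian operators, so $C^\parallel$ and $C^\perp$ are Hermitian matrices. The coefficient of $\bar s\gamma_\mu P_Ld$ is $\lambda_t(C^\parallel-C^\perp)/N^2$. Restoring the SM charm term, we have

$$\mathcal A=-\left(e^{-i\beta_K}W+P\right)+E,\qquad W=W^\dagger .\tag{8}$$

The argument holds to all orders in $y_t$ and $y_b$, and in the presence of flavour-blind phases. For universal leptons this alignment is well known [15,16].

The remainder $E$ collects NP terms that contain light Yukawa couplings. For MFV coefficients of natural size, it is of relative order $y_c^2|\lambda_c|/(y_t^2|\lambda_t|)\approx1\%$. A new phase common to $B_d$ and $B_s$ mixing cancels in $\beta_K=(\phi_d-\phi_s)/2$, so $\beta_K$ remains measurable in these models.

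### 3.2 Model Independent Relations

We abbreviate $\mathsf s=\sin\beta_K$ and $\mathsf c=\cos\beta_K$.

**1.** *For $E=0$, a pair of branching ratios is possible if and only if*

$$\boxed{\;|x-p|\le y\cot\beta_K\le x+p\;}\tag{9}$$

**2.** *For an arbitrary pair of branching ratios, the smallest norm of $E$ that reproduces them is exactly*

$$D=\max\left\{0,\ \ \mathsf c\,y-\mathsf s\,(x+p),\ \ \mathsf s\,|x-p|-\mathsf c\,y\right\}.\tag{10}$$

To prove both statements, write $E=E_H+iE_A$ with Hermitian $E_H$ and $E_A$. Equation (8) says that $H=-\mathsf cW-P+E_H$ and $A=\mathsf sW+E_A$. Eliminating $W$ gives

$$\mathsf sH+\mathsf cA+\mathsf sP=\mathsf sE_H+\mathsf cE_A .\tag{11}$$

Hermitian matrices form a real Euclidean space. The three vectors on the left have lengths $\mathsf sx$, $\mathsf cy$ and $\mathsf sp$. By the Cauchy–Schwarz inequality, the right-hand side has length at most $\|E\|$. None of the three lengths can therefore exceed the sum of the other two by more than $\|E\|$. This gives $\|E\|\ge D$, and (9) for $E=0$.

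Conversely, suppose that (9) holds. The matrices ${\rm diag}(u,u,v)$ form a plane that contains $P$. In this plane choose $H$ and $A$, of lengths $x$ and $y$, so that the triangle (11) closes. Then $W=A/\mathsf s$ solves (8) with $E=0$.

If instead $D>0$, take $H$ and $A$ collinear with $P$, with the longest of the three vectors opposite to the other two. Their sum $\Sigma$ has length $D$. The choice

$$E_H=\mathsf s\Sigma,\qquad E_A=\mathsf c\Sigma,\qquad W=(A-E_A)/\mathsf s$$

solves (8) with $\|E\|=D$. This completes the proof.

The matrices ${\rm diag}(u,u,v)$ are those that the $\tau$ Yukawa coupling allows. No exotic lepton structure is needed to fill the region (9).

**3.** The triangle degenerates when $W\propto P$. Up to the small flavour dependence of $P$, this is the universal case, and the golden relation [1,2] is recovered. That relation is therefore the *boundary* of the MFV region. The $\nu_\tau$ scenarios of [11,12] with minimal $U(2)$ breaking trace a curve inside it.

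The difference matters in practice. At the central value of (2), the standard extraction of $(\sin2\beta)_{\pi\nu\bar\nu}$ from points of (9) returns anything between $0.74$ and $0.99$. A departure from $(\sin2\beta)_{\psi K_S}$ therefore need not signal a new phase, whereas $D>0$ rules out (8) with $E=0$. Unlike $(\sin2\beta)_{\pi\nu\bar\nu}$, the quantity $D$ has no sign ambiguities.

### 3.3 Maximal Enhancements

For $E=0$ we have $\|W\|=y/\mathsf s$ and

$$B_1=\|W\|^2+p^2+\tfrac23\mathsf c\,{\rm tr}(WP),\qquad \left|\tfrac13{\rm tr}(WP)\right|\le p\|W\| .$$

For $B_1\ge p^2$, solving the two quadratic inequalities gives

$$\mathsf s^2\left(\sqrt{B_1-\mathsf s^2p^2}-\mathsf cp\right)^2\le B_2\le\mathsf s^2\left(\sqrt{B_1-\mathsf s^2p^2}+\mathsf cp\right)^2 .\tag{12}$$

The two isolated values of [2] have become the end points of an interval.

**Table 1.** Branching ratios in units of $10^{-11}$. The errors of $\beta_K$ and $p$ move the class M entries by less than 10%.

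| $K^+$ | $K_L$ minimum, class M | $K_L$ maximum, class M | Grossman–Nir bound |
|---|---|---|---|
| 6.0 | 1.8 | 7.4 | 26 |
| 9.6 | 3.5 | 10.7 | 42 |
| 13.4 | 5.5 | 14.0 | 58 |

The first and last rows are the $2\sigma$ limits of (2). Thus, for any lepton flavour structure,

$$1.8\cdot10^{-11}\le Br(K_L\to\pi^0\nu\bar\nu)\le1.4\cdot10^{-10}\qquad\text{(class M)}.\tag{13}$$

The upper limit is four times stronger than the Grossman–Nir bound.

The central values in (1) give $x=0.25$, $y=1.18$ and $D=0.82$. They require a non-minimal amplitude almost as large as the entire SM top contribution $w_0=0.92$. The conclusion of [3] that (1) contradicts MFV thus survives in a much wider class of models.

## 4 Class C: Complex Master Functions

Here $\mathcal A=-(Z+P)$, where $Z=e^{-i\beta_K}|\lambda_t|X/\lambda^5$ is an arbitrary complex matrix and $X_c$ is neglected next to $X$. Let $R_\nu$ be the rate of $B\to K\nu\bar\nu$ or $B\to K^*\nu\bar\nu$ divided by its SM value. The two ratios coincide for left-handed currents, and $\|Z\|^2=R_\nu w_0^2$.

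*The three rates are compatible with class C if and only if*

$$y^2+(x-p)^2\le R_\nu w_0^2\le y^2+(x+p)^2 .\tag{14}$$

Indeed, with $Z=Z_H+iZ_A$ we have

$$y=\|Z_A\|,\qquad x=\|Z_H+P\|,\qquad R_\nu w_0^2=y^2+\|Z_H\|^2 .$$

The triangle inequality gives $|x-p|\le\|Z_H\|\le x+p$. Every value in this range is attained in the plane used in Section 3.2, and $Z_A$ can be chosen independently. This proves (14).

Equivalently,

$$B_2\le B_1-\frac{(B_1+p^2-R_\nu w_0^2)^2}{4p^2}.\tag{15}$$

Equality holds for $Z_H\propto P$. Up to the flavour dependence of $P$, the scenario of [3,4] therefore gives the largest $K_L$ rate in its class for given $B_1$ and $R_\nu$.

A tenfold enhancement with a SM-like $K^+$ rate corresponds to $x=0.56$ and $y=1.17$. It requires $1.6\lesssim R_\nu\lesssim2.7$, whatever the lepton couplings are.

## 5 Class P: Protection by a Symmetry

### 5.1 Preliminaries

Let $G$ be a group under which the NP Hamiltonian is invariant. Its elements act by unitary matrices on the flavour indices of $d_L$, $d_R$ and $\nu_L$, possibly combined with CP. The group may be discrete or continuous, abelian or not.

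We say that $G$ *protects* $\varepsilon_K$ if every $G$-invariant four-quark operator has real $\Delta S=2$ coefficients. It protects $\varepsilon'/\varepsilon$ if the same holds for $\Delta S=1$. New CP-violating terms can then arise only through the breaking of $G$ by SM interactions.

A model without such protection is not thereby excluded. Its CP-violating terms must, however, be small for another reason, such as a loop factor or a cancellation.

### 5.2 The Allowed Regions

**1.** *If $G$ protects $\varepsilon_K$, then*

$$y\ge y_0\qquad\text{or}\qquad x\ge x_0 .\tag{16}$$

**2.** *If $G$ protects $\varepsilon'/\varepsilon$, then $y\ge y_0$, that is*

$$\boxed{\;Br(K_L\to\pi^0\nu\bar\nu)_{\rm SM}\le Br(K_L\to\pi^0\nu\bar\nu)\le4.3\,Br(K^+\to\pi^+\nu\bar\nu)\;}\tag{17}$$

**3.** *Every point of (17) is attained with ordinary CP as the symmetry, which protects both observables. The region (16) is filled as well, except possibly for the thin strip $x_0^2\le x^2<x_0^2+\sigma_P^2$.*

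For the proof, split the neutrino currents in the NP Hamiltonian into a flavour trace and a traceless part. The trace part is

$$(J_L^\mu+J_R^\mu)\sum_\alpha\bar\nu_\alpha\gamma_\mu P_L\nu_\alpha,\qquad J_X^\mu=\sum_{i,j}T^X_{ij}\,\bar d_i\gamma^\mu P_Xd_j ,$$

with Hermitian matrices $T^L$ and $T^R$.

Neither unitary transformations nor CP mix the trace with the traceless part, or $P_L$ with $P_R$. The two terms above are therefore separately invariant. It follows that $J_L$ and $J_R$ transform like a number current. They are unchanged by the unitary elements of $G$, and $J^\mu\to-J_\mu$ under the elements containing CP. Hence the operators

$$J_L\cdot J_L,\qquad J_R\cdot J_R,\qquad J_L\cdot J_R,\qquad J_X^\mu\sum_i\bar d_i\gamma_\mu P_Ld_i\tag{18}$$

are all $G$-invariant.

Set $t_X=T^X_{sd}/(g_{\rm SM}^2\lambda^5)$ and $\delta\mathcal A=\mathcal A-\mathcal A_{\rm SM}$. Then

$$\tau\equiv\tfrac13{\rm tr}\,\delta\mathcal A=t_L+t_R .$$

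The first three operators in (18) have $\Delta S=2$ coefficients proportional to $t_L^2$, $t_R^2$ and $t_Lt_R$. If $\varepsilon_K$ is protected, all three are real. So $\tau^2$ is real, and $\tau$ is real or purely imaginary. The last operator has a $\Delta S=1$ coefficient proportional to $t_X$. If $\varepsilon'/\varepsilon$ is protected, $\tau$ is therefore real.

Finally, $\|M\|\ge|{\rm tr}M|/3$ gives

$$x\ge|x_0-{\rm Re}\,\tau|,\qquad y\ge|y_0+{\rm Im}\,\tau| .\tag{19}$$

This proves statements 1 and 2.

For statement 3, let $\Omega$ be the matrix whose only nonzero entries are $\Omega_{\mu\tau}=-\Omega_{\tau\mu}=1$. Ordinary CP allows any real $\delta\mathcal A$. The choice $\delta\mathcal A=-H_{\rm SM}+x\mathbb 1+a\Omega$ gives an arbitrary $x$ and $y^2=y_0^2+2a^2/3$.

CP combined with $s\to-s$ also protects $\varepsilon_K$, and it allows any purely imaginary $\delta\mathcal A$. The choice $\delta\mathcal A=i(y-y_0)\mathbb 1+ib\,\Omega$ gives an arbitrary $y$ and $x^2=x_0^2+\sigma_P^2+2b^2/3$. This completes the proof.

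Two consequences should be noted.

- For lepton-universal NP we have $\delta\mathcal A=\tau\mathbb 1$, and protection of $\varepsilon_K$ leaves only the two branches of [7]. This now holds for any number of mediators and for both chiralities. No symmetry of the type defined above can enforce the $\varepsilon_K$ cancellation of [6] or protect the scenario of [3,4].
- Without universality the two branches become the boundary of a two-dimensional region, and this region contains the point (1).

### 5.3 A Model with Real Couplings

A single neutral vector boson cannot reach the interior of (17) with protected couplings. Its contribution $\delta\mathcal A$ is a real or imaginary number times a Hermitian matrix, so it changes only one of $x$ and $y$. Two bosons suffice, and one of them can be the $Z^0$.

Add a gauged $SO(2)$ under which all SM fields are neutral. Introduce three $SO(2)$ doublets, with $a=1,2$:

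- real scalars $\phi_a$,
- vector-like quarks $Q_a$ with the quantum numbers of $q_L$,
- vector-like leptons $L_a$ with the quantum numbers of $\ell_L$.

Add also one vector-like down-type singlet $D$, neutral under $SO(2)$. All new fermions are vector-like, so there are no anomalies. With $\Phi$ the Higgs doublet, and in the mass basis of down quarks and charged leptons, we take

$$\begin{aligned}-\mathcal L={}&M_Q\bar Q_aQ_a+M_L\bar L_aL_a+M_D\bar DD\\&+\Big[y_q\,\phi_a(\bar Q_{aR}\,q_d+\epsilon_{ab}\bar Q_{bR}\,q_s)+y_\ell\,\phi_a(\bar L_{aR}\,\ell_\mu+\epsilon_{ab}\bar L_{bR}\,\ell_\tau)\\&\qquad+(z_d\,\bar q_d+z_s\,\bar q_s)\,\Phi D_R+{\rm h.c.}\Big].\end{aligned}\tag{20}$$

All parameters in (20) are real, in the convention where $\lambda_u$ is real. The CKM phase is the only source of CP violation. Since the theory conserves CP when this phase vanishes, every induced imaginary part is proportional to it. The equality of couplings within each bracket is chosen for simplicity and plays no role in this protection.

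The generation of $Z'$ couplings by mixing follows [17]. Off-diagonal $\mu\tau$ couplings were considered in [18], and an imaginary $sd$ coupling with flavour-diagonal leptons in [19].

**Step 1:**

The vacuum value $\langle\phi_1\rangle=v_\phi$ gives $M_{Z'}=g'v_\phi$. It mixes $(q_d,q_s)$ with $(Q_1,Q_2)$ and $(\ell_\mu,\ell_\tau)$ with $(L_1,L_2)$, with

$$\tan\theta_q=y_qv_\phi/M_Q,\qquad \tan\theta_\ell=y_\ell v_\phi/M_L .$$

Projecting the gauge current on the light states and integrating out the $Z'$, we find

$$\mathcal H_{Z'}=\frac{(j_q+j_\ell)^2}{2v_\phi^2},\tag{21}$$

$$j_q^\rho=i\sin^2\theta_q\,(\bar q_d\gamma^\rho q_s-\bar q_s\gamma^\rho q_d),\qquad j_\ell^\rho=i\sin^2\theta_\ell\,(\bar\ell_\mu\gamma^\rho\ell_\tau-\bar\ell_\tau\gamma^\rho\ell_\mu).$$

The cross term gives $\delta\mathcal A=a\Omega$, where

$$a=\frac{\sin^2\theta_q\sin^2\theta_\ell}{g_{\rm SM}^2\lambda^5v_\phi^2}.$$

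**Step 2:**

Mixing with $D$ generates a real left-handed $Z^0$ coupling $(g/2\cos\theta_W)\,U\,\bar s\gamma^\rho P_Ld$. Its size is $|U|=|z_dz_s|v^2/2M_D^2$ with $v=246$ GeV. It gives $\delta\mathcal A=h\mathbb 1$, where

$$|h|=\frac{\pi\sin^2\theta_W}{\alpha}\frac{|U|}{\lambda^5}.$$

The sign of $h$ is set by that of $z_dz_s$, and we choose $h>0$.

**Step 3:**

Since $\Omega$ is anti-Hermitian and off-diagonal, (4) gives

$$B_2=y_0^2+\tfrac23a^2,\qquad B_1=B_2+(x_0-h)^2+\sigma_P^2 .\tag{22}$$

The model thus covers (17), apart from the strip $x^2<0.004$ along the Grossman–Nir bound. For $a=1.36$ and $h=0.69$ we obtain

$$Br(K^+\to\pi^+\nu\bar\nu)=8.6\cdot10^{-11},\qquad Br(K_L\to\pi^0\nu\bar\nu)=3.1\cdot10^{-10}.\tag{23}$$

The central values of (1) correspond to $a=1.37$ and $h=1.0$.

### 5.4 Constraints

The point (23) is realized for

$$v_\phi=1\ {\rm TeV},\qquad\sin^2\theta_\ell=0.25,\qquad\sin^2\theta_q=5.6\cdot10^{-4},\qquad|U|=4.3\cdot10^{-6}.$$

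With heavy fermions at 2 TeV, this means $y_\ell=1$, $y_q\approx0.05$ and $z_{d,s}\approx0.02$ in magnitude. The following checks are made at leading order and do not amount to a global fit.

a) **Meson mixing.** By (21), the operator $(\bar s\gamma_\mu P_Ld)^2$ has the real coefficient

$$-\frac{\sin^4\theta_q}{2v_\phi^2}=-1.6\cdot10^{-7}\ {\rm TeV}^{-2}.$$

The current $j_q$ is invariant under the Cabibbo rotation, so the same coefficient appears in $D^0$ mixing. The bounds on the real parts are $9.0\cdot10^{-7}$ and $5.6\cdot10^{-7}\ {\rm TeV}^{-2}$, respectively [20], and both are satisfied. The $\varepsilon_K$ bound on an imaginary part is $3.4\cdot10^{-9}\ {\rm TeV}^{-2}$, so the protection is essential at this point.

b) **$\varepsilon_K$.** The leading shift comes from the $Z^0$ coupling combined with a top loop. It adds a term of size $8U\lambda_tY_0(x_t)$ to the SM expression $\lambda_t^2S_0(x_t)$ [21]. With $Y_0=0.95$, $S_0=2.3$ and $|{\rm Re}\,\lambda_t|=3.3\cdot10^{-4}$, the top contribution to $\varepsilon_K$ changes by

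$$\frac{4|U|Y_0}{|{\rm Re}\,\lambda_t|\,S_0}\approx2\% .$$

This is well within its uncertainty.

c) **$\varepsilon'/\varepsilon$.** The new $\Delta S=1$ four-quark coefficients are real, up to terms that carry ${\rm Im}\,\lambda_t$ in addition to the NP suppression. The ratio keeps its SM value, independently of the hadronic matrix elements.

d) **$K_L\to\mu^+\mu^-$.** The $Z'$ does not contribute at tree level. In the SM the short-distance branching ratio is $2.01\cdot10^{-9}\,(0.65)^2$ [6], and the $Z^0$ coupling replaces $0.65$ by $0.65-h$. For all $0\le h\le x_0$ the result stays at or below the SM value.

e) **$\tau$ decays.** The $j_\ell^2$ term raises the rate of $\tau\to\mu\nu\bar\nu$ by the fraction $v^2\sin^4\theta_\ell/v_\phi^2=0.4\%$. This gives $g_\mu/g_e=1.002$, compared with the average $1.0005\pm0.0013$ [22]. Scaling from $\tau\to\pi\nu$ gives $Br(\tau\to\mu K_S)$ below $10^{-11}$. Neither $\tau\to3\mu$ nor any $\mu\to e$ transition is generated at tree level.

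## 6 Shopping List

The regions derived above turn the coming measurements into a sequence of tests.

- A $K_L$ branching ratio outside the interval (13) would exclude MFV and minimally broken $U(2)^3$ for every lepton flavour structure. Equation (10) would then give the smallest non-minimal amplitude needed.
- A point well inside the triangle region (9) would not contradict MFV. Within class M it would instead reveal non-universal neutrino couplings, without any neutrino being detected.
- A tenfold enhancement with a SM-like $K^+$ rate should be compared with $B\to K^{(*)}\nu\bar\nu$. Class C requires $1.6\lesssim R_\nu\lesssim2.7$, while the model of Section 5 has $R_\nu=1$ at tree level.
- The direct CP-violating parts of $K_L\to\pi^0\ell^+\ell^-$ and $K_S\to\mu^+\mu^-$ are enhanced in the scenario of [6]. In the model of Section 5 they keep their SM values, as does $\varepsilon'/\varepsilon$. An established anomaly in any of these would call for more than this model.
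- The test of $\mu$–$e$ universality in $\tau$ decays is already close to the sensitivity needed for the benchmark point.
- Finally, a $K_L$ rate *below* the SM value cannot come from CP-conserving NP. An enhancement, even up to the Grossman–Nir bound, does not by itself establish new CP violation, whereas a suppression would.
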